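\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqb}{\overline{\mathbb{F}}_q}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\uQ}{\underline{\overline{\mathbb{Q}}}_\ell}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\scB}{\mathscr{B}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\scE}{\mathscr{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Kb}{K^{\mathrm{b}}}
\newcommand{\Cb}{C^{\mathrm{b}}}
\newcommand{\Dbm}{D^{\mathrm{b}}_{\mathrm{m}}}
\newcommand{\dw}{\mathcal{D}^{\mathrm{Weil}}}
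\newcommand{\dm}{\mathcal{D}^{\mathrm{mix}}}
\newcommand{\dmisc}{\mathcal{D}^{\mathrm{misc}}}
\newcommand{\Pervm}{\mathsf{P}^{\mathrm{mix}}}
\newcommand{\Pure}{\mathsf{Pure}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\simto}{\overset{\sim}{\longrightarrow}}
\newcommand{\cRHom}{R\mathcal{H}\!\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Semisimplicity of Frobenius without Koszul duality}
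\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar and Riche used Koszul duality to construct, on suitably stratified varieties over a finite field, a triangulated category of $\ell$-adic complexes with semisimple Frobenius action, and to show that various sheaf functors respect it. We give a short proof of their theorem that treats all the functors at once. It rests on one computation of Frobenius on the cohomology of a subvariety paved by affine spaces. The proof also shows that tensor product, internal Hom, and push-forward along nonsmooth stratified maps induce functors on their category.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Consider a stratified variety $X$ over $\Fq$, and the category $\dw(X)$ of $\ell$-adic complexes built from Tate twists of constant sheaves on the strata. Frobenius may act on such a complex with nontrivial Jordan blocks, even when $X$ is a point. For perverse sheaves on flag varieties and similar spaces, Beilinson--Ginzburg--Soergel~\cite{bgs} removed this defect by passing to the subcategory $\Pervm(X)$ of objects whose weight-graded pieces are semisimple.

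Achar--Riche~\cite{ar} carried this idea over to triangulated categories, for the stratifications that they call \emph{affable}. Let $\Pure(X)$ be the category of semisimple complexes of weight $0$, and put $\dm(X)=\Kb\Pure(X)$. An object of $\dw(X)$ is \emph{miscible} if it is an iterated extension of pure semisimple complexes, taken in increasing order of weight. The main theorem of~\cite{ar} has two halves.
\begin{enumerate}
\item[(A)] There is a faithful triangulated functor $\iota:\dm(X)\to\dw(X)$ whose essential image consists of the miscible objects, and for which
\[
\Hom(\iota\cF,\iota\cG)\cong\Hom(\cF,\cG)\oplus\Hom(\cF,\cG[-1]).
\]
The category $\dm(X)$ has a $t$-structure with heart $\Pervm(X)$, and it is a mixed version of the corresponding category over $\Fqb$.
\item[(B)] Call a functor $F$ \emph{genuine} if $F\circ\iota\cong\iota\circ\tilde F$ for a (necessarily unique) triangulated functor $\tilde F$. Verdier duality, external tensor product, smooth weakly stratified pull-backs, smooth proper stratified push-forwards, and the four functors attached to a locally closed union of strata are genuine. Tensor product, internal Hom, and all proper stratified push-forwards preserve miscible objects.
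\end{enumerate}
In the numbering of the arXiv version of~\cite{ar}, statement~(A) is Theorem~7.4 with Proposition~7.5. Statement~(B) collects Propositions~9.2--9.4 and~9.19, Theorems~9.5 and~9.18, and Corollary~9.7. The proof given there starts from the Koszulity theorem of~\cite{bgs}. It develops the theories of Orlov categories and infinitesimal extensions, analyzes cones on an affine space, and then treats the functors case by case, using pure objects for some and projective perverse sheaves for others.

The aim of this paper is to prove (A) and (B) without any of these tools. We find moreover that \emph{every} functor listed in~(B) is genuine, which was expected but left open in~\cite[\S9.5]{ar}, and that no smoothness or properness assumption is needed. The argument has three steps.
\begin{enumerate}
\item[(S1)] Let $P\in\Pure(Y)$, and let $X\subset Y$ be a closed subvariety paved by affine spaces that lie in strata. Then Frobenius acts on $H^n_c(X,P)$ by the scalar $q^{n/2}$.
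\item[(S2)] Call $\cF$ \emph{docile} if Frobenius fixes all geometric morphisms from $\cF$ to objects of $\Pure$. Docile objects are miscible, and there are no negative extensions between them.
\item[(S3)] A sheaf operation that sends $\Pure$ to docile objects is genuine, for formal reasons.
\end{enumerate}
Applying (S1) to the graph of a morphism $f$ shows that $f^*$ and $f_!$ satisfy the hypothesis of~(S3). The other operations are obtained from these by duality and external products. Our only substantial inputs are the theory of weights in~\cite{bbd} and the fact that derived functors lift to dg enhancements.

Several of the ideas have earlier sources. The proof of~(S1) uses morphisms between intersection complexes of the kind discovered by Barthel--Brasselet--Fieseler--Gabber--Kaup~\cite{bbfgk}. Their construction in codimension one from the weight filtration is due to Hanamura--Saito~\cite[Proposition~2.4]{hs}; our contribution is to iterate it over $\Fq$ so as to detect entire stalks. The special case of~(S1) that computes Ext-groups between simple perverse sheaves is known from~\cite[\S4.4]{bgs}, although we do not use this. The formal step~(S3) is a version of the realization functors of Beilinson~\cite{bei} and Rider~\cite{rid}, and of the functoriality of weight complexes~\cite{sos}. The resolution used in~(S2) imitates the tilting coresolutions of Ringel~\cite{rin}.

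There are also later approaches to related questions. Graded categories with sheaf operations have been constructed from parity complexes~\cite{ar2}, from motives~\cite{sw,es}, and by semisimplifying Frobenius at the level of categories~\cite{hl}. The first and third methods bypass the question of whether the actual Frobenius is semisimple. The second requires hypotheses on motives that are not part of the definition of an affable stratification. For proper direct images of semisimple complexes, there is a fiberwise criterion for semisimplicity due to de~Cataldo--Haines--Li~\cite[Theorem~2.1.1]{dchl}. We are not aware of another proof of (A) and (B) in their full generality.

The paper has two parts. Part~\ref{part:hom} consists of two formal lemmas. In Part~\ref{part:sheaf}, after fixing definitions in Section~\ref{sect:weil}, we prove~(S1) in Section~\ref{sect:paved}. Statement~(A) is Theorem~\ref{thm:mixed}, and the strengthened form of~(B) is Theorem~\ref{thm:genuine}. We do not revisit the auxiliary results or the applications of~\cite{ar}, except to explain in Remark~\ref{rmk:sterile} why a stalkwise criterion used there must be avoided.

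\part{Homological algebra}
\label{part:hom}

\section{Lifting functors and sorting extensions}
\label{sect:formal}

This section contains the two facts about categories that we will need. All categories and functors are linear over a fixed field.

\subsection{Lifting functors}

We refer to~\cite{kel} for dg categories. By a \emph{quasi-functor} we mean a morphism in the localization of the category of dg categories at the quasi-equivalences. It is represented by a roof of dg functors, so it induces a functor on homotopy categories, well defined up to isomorphism. That functor is triangulated if the source and target are pretriangulated. The symbol $\Hom$ always refers to the homotopy category.

A full dg subcategory $\scB\subset\scC$ \emph{generates} $\scC$ if the inclusion induces a quasi-equivalence of pretriangulated hulls. The universal property of the hull~\cite[\S4.5]{kel} gives the following:
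\begin{equation}\label{eqn:hull}
\begin{array}{c}
\text{if $\scB$ generates $\scC$ and $\scD$ is pretriangulated, then every}\\
\text{quasi-functor $\scB\to\scD$ extends uniquely to $\scC$.}
\end{array}
\end{equation}
For example, an additive category $\scA$ generates the dg category $\Cb(\scA)$ of bounded complexes, whose homotopy category is $\Kb(\scA)$. Likewise $\scA^\op$ generates $\Cb(\scA)^\op$, and $\scA\otimes\scA'$ generates $\Cb(\scA)\otimes\Cb(\scA')$.

Truncating all morphism complexes of $\scD$ gives a dg category $\tau_{\le0}\scD$, with natural dg functors $H^0\scD\leftarrow\tau_{\le0}\scD\to\scD$. This operation preserves quasi-equivalences, so it applies to quasi-functors.

\begin{lem}\label{lem:lift}
Let $\scD$ be a pretriangulated dg category.
\begin{enumerate}
\item\label{it:real} Let $\scA\subset H^0\scD$ be a full additive subcategory such that $\Hom(A,A'[n])=0$ for $A,A'\in\scA$ and $n<0$. Its inclusion extends to a quasi-functor $\Cb(\scA)\to\scD$.
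\item\label{it:lift} Let $\iota:\scE\to\scD$ be a quasi-functor with $\scE$ pretriangulated. Let $\scE_0\subset\scE$ be a full dg subcategory such that
\[
\Hom(E,E'[n])\simto\Hom(\iota E,\iota E'[n])\qquad\text{for $E,E'\in\scE_0$ and $n\le0$.}
\]
Suppose that $\scC$ is generated by a subcategory $\scB$ whose morphism complexes lie in degree $0$. Then any quasi-functor $\Psi:\scC\to\scD$ that sends $\scB$ into the essential image of $\scE_0$ factors through $\iota$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:real}~Let $\scD_0\subset\scD$ be the full dg subcategory on the objects of $\scA$. The functor $\tau_{\le0}\scD_0\to\scA$ is a quasi-equivalence. Apply~\eqref{eqn:hull} to $\scA\xleftarrow{\sim}\tau_{\le0}\scD_0\to\scD$.

\eqref{it:lift}~This time let $\scD_0$ be the essential image of $\scE_0$. By hypothesis, $\tau_{\le0}\scE_0\to\tau_{\le0}\scD_0$ is invertible. By~\eqref{eqn:hull}, the quasi-functor
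\[
\scB=\tau_{\le0}\scB\xrightarrow{\ \Psi\ }\tau_{\le0}\scD_0\xleftarrow{\ \sim\ }\tau_{\le0}\scE_0\longrightarrow\scE
\]
extends to $\tilde\Psi:\scC\to\scE$. Since $\iota\circ\tilde\Psi$ and $\Psi$ agree on $\scB$, they agree on $\scC$.
\end{proof}

\subsection{Sorting extensions}

In a triangulated category, $A*B$ denotes the class of objects $E$ for which there is a distinguished triangle $A\to E\to B\to$. This operation is associative~\cite[1.3.10]{bbd}. The next lemma is a variant of a standard argument, cf.~\cite[1.3.13]{bbd}.

\begin{lem}\label{lem:sort}
Let $\Sigma$ be a set of objects generating a triangulated category, and let $\wt:\Sigma\to\Z$ be a function. Assume that for all $S,S'\in\Sigma$:
\begin{enumerate}
\item $\Hom(S,S'[k])=0$ for $k<0$, and any nonzero map $S\to S'$ is invertible;
\item $\Hom(S,S'[1])=0$ if $\wt S\le\wt S'$.
\end{enumerate}
Then every object lies in some $S_1[a_1]*\cdots*S_r[a_r]$ with $S_i\in\Sigma$ and $a_1\ge\cdots\ge a_r$, and with $\wt S_i\le\wt S_{i+1}$ whenever $a_i=a_{i+1}$.
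\end{lem}

\begin{proof}
Write the object as an iterated extension with $r$ minimal. If two adjacent factors $S[a]$ and $S'[b]$ are out of order, the connecting map $S'[b]\to S[a+1]$ is zero or invertible. If it were invertible, both factors could be deleted, contrary to minimality. So it is zero, and the factors can be exchanged. Finitely many exchanges give the required order.
\end{proof}

\part{Sheaf theory}
\label{part:sheaf}

\section{The Weil category}
\label{sect:weil}

In this section we list the general facts about $\ell$-adic complexes that will be used, and we recall the definitions of~\cite{ar}.

\subsection{Complexes over a finite field}
\label{ss:conventions}

Varieties are reduced, separated and of finite type over $\Fq$. We write $\Dbm(X)$ for the category of mixed $\Qlb$-complexes, $\cH^n$ for ordinary cohomology sheaves, and $\varkappa$ for pull-back to $X\otimes\Fqb$. All functors are derived. Fix $q^{1/2}\in\Qlb$, and put
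\[
\cF\la n\ra=\cF(-\tfrac n2),\qquad \cF\{n\}=\cF[n]\la-n\ra.
\]
Thus $\la1\ra$ raises weights by $1$, and $\{1\}$ preserves them. The geometric Frobenius $\Fr$ acts on the finite-dimensional spaces
\[
H^n_c(X,\cF):=H^n_c(X\otimes\Fqb,\varkappa\cF),\qquad
\uHom^n(\cF,\cG):=\Hom(\varkappa\cF,\varkappa\cG[n]).
\]
We abbreviate $\uHom^0$ to $\uHom$. Verdier duality gives an equivariant isomorphism
\begin{equation}\label{eqn:duality}
\uHom(\cF,\cG)\cong H^0_c(X,\cF\otimes\D\cG)^*.
\end{equation}
By~\cite[(5.1.2.5)]{bbd}, there is an exact sequence, natural in $\cF$ and $\cG$,
\begin{equation}\label{eqn:ses}
0\to\uHom^{n-1}(\cF,\cG)_\Fr\to\Hom(\cF,\cG[n])\to\uHom^n(\cF,\cG)^\Fr\to0.
\end{equation}

For an irreducible closed subvariety $Z$, let $\IC_Z$ be the intermediate extension of $\uQ\{\dim Z\}$ from a smooth dense open subset. It is a simple perverse sheaf, pure of weight $0$~\cite[5.3.2]{bbd}. Every mixed perverse sheaf has a weight filtration $W_\bullet$~\cite[5.3.5]{bbd}. If $\cG$ is a pure perverse sheaf and $j$ is an open embedding, then
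\begin{equation}\label{eqn:support}
\cG\cong j_{!*}j^*\cG\oplus\cG'\qquad\text{with $j^*\cG'=0$.}
\end{equation}
Indeed, if $i$ is the complementary closed embedding, this amounts to the invertibility of ${}^pH^0i^!\cG\to{}^pH^0i^*\cG$. That can be checked on $\varkappa\cG$, which is semisimple~\cite[5.3.8]{bbd}.

Finally, by~\cite[\S6.8]{bs}, $\Dbm(X)$ is a full subcategory of the derived category of $\Qlb$-modules on the pro-\'etale site, and $f^*$, $f_*$, $\otimes$, $\cRHom$ are the restrictions of the usual functors for ringed topoi. For topoi ringed over a field, these four functors lift to dg enhancements~\cite[Theorem~1.1]{sch}. The operations $\la1\ra$, $\boxtimes$, $\D$ and $f_!\cong\D f_*\D$ are composed from them. We may therefore regard all our categories of complexes as pretriangulated dg categories, and all these operations as quasi-functors.

\subsection{Affable stratifications}
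\label{ss:affable}

Let $\cS=\{X_s\}$ be a finite partition of $X$ into smooth irreducible locally closed subvarieties whose closures are unions of strata. Put $d_s=\dim X_s$ and $\IC_s=\IC_{\overline{X_s}}$, and let $j_s:X_s\to X$ be the inclusion. The \emph{Weil category} $\dw(X)\subset\Dbm(X)$ consists of the complexes $\cF$ for which each $\cH^n(j_s^*\cF)$ is an iterated extension of sheaves $\uQ\la m\ra$. As in~\cite[\S6.1]{ar}, a stratification is always required to satisfy $\IC_s\in\dw(X)$ for all $s$. By induction on supports, $\dw(X)$ is then generated by the $\IC_s\la m\ra$, as well as by the $j_{s!}\uQ\la m\ra$. In particular, it is stable under $\otimes$, $\D$ and $\cRHom$, and it contains all subquotients of its perverse objects.

Let $\Pure(X)\subset\dw(X)$ be the full subcategory of finite direct sums of objects $\IC_s\{n\}$. It generates $\dw(X)$. Let $\Pervm(X)$ be the category of perverse sheaves $\cF\in\dw(X)$ with all $\gr^W_k\cF$ semisimple. Let $\dmisc(X)$ be the full subcategory of \emph{miscible} objects, meaning those that lie in
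\[
\Pure(X)[a]*\Pure(X)[a+1]*\cdots*\Pure(X)[b]\qquad\text{for some $a\le b$.}
\]

\begin{defn}
The stratification is \emph{affine even} if each stratum is an affine space, and each $\cH^n(\IC_s)|_{X_t}$ is a direct sum of copies of $\uQ\la n\ra$ that vanishes unless $n\equiv d_s\pmod 2$. It is \emph{affable} if it has an affine even refinement.
\end{defn}

From now on all stratifications are affable. Passing to a refinement enlarges $\Pure(X)$. A locally closed union of strata inherits an affable stratification. So does a product, because $\IC_s\boxtimes\IC_t\cong\IC_{(s,t)}$. The functors $\boxtimes$ and $\D$ preserve the categories $\Pure$.

\begin{defn}
A morphism $f:X\to Y$ is \emph{cellular} if the stratification of $X$ has an affine even refinement each of whose strata is mapped into a stratum of $Y$.
\end{defn}

\begin{rmk}\label{rmk:cellular}
All the morphisms in statement~(B) are cellular.
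\begin{enumerate}
\item A \emph{weakly stratified} morphism is one that sends each stratum into a stratum. It is cellular, and $f^*$ and $f^!\cong\D f^*\D$ preserve the Weil categories. For the inclusion of a locally closed union of strata, so do $f_!$ and $f_*$.
\item A \emph{stratified} morphism~\cite[Definition~9.13]{ar} between affine even stratifications is in particular weakly stratified, with each $X_s\to Y_t$ isomorphic to a projection $\bA^r\times Y_t\to Y_t$. Then $f_!j_{s!}\uQ\cong j_{t!}\uQ\{-2r\}$, so $f_!$ and $f_*$ preserve the Weil categories.
\item A morphism between affable stratifications is called stratified if it becomes so after refinement. It is again cellular. Here any statement about $f_*:\dw(X)\to\dw(Y)$ presupposes that $f_*$ preserves these categories. This is not automatic: consider the identity of $\bP^1$, with two strata in the source and one in the target.
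\end{enumerate}
\end{rmk}

\section{Frobenius on paved subvarieties}
\label{sect:paved}

All the geometry in the paper is contained in this section. A \emph{paving} of a variety is a finite filtration by closed subvarieties whose successive differences, the \emph{cells}, are affine spaces. The strata of an affine even stratification are the cells of a paving.

\begin{thm}\label{thm:paved}
Let $P\in\Pure(Y)$. Let $X\subset Y$ be a closed subvariety with a paving each of whose cells lies in a stratum of $Y$. Then $\Fr$ acts on $H^n_c(X,P)$ by the scalar $q^{n/2}$.
\end{thm}

The eigenvalues are easy to compute cell by cell. The issue is to show that no Jordan block links two different cells. For this we construct, over $\Fq$, enough maps from $P$ to the intersection complex of the closure of a cell.

\subsection{Morphisms between intersection complexes}

Let $Z\subset Y$ be an irreducible closed subvariety, and let $V\subset Z$ be a smooth, dense, \emph{affine} open subset. Denote the inclusions by $j:V\to Y$ and $i:Z\smallsetminus V\to Y$. Since $j$ is affine, $j_!\uQ\{\dim Z\}$ is perverse~\cite[4.1.3]{bbd}. The kernel of its surjection onto $\IC_Z$ is
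\[
\cK=i_*i^*\IC_Z[-1].
\]
This perverse sheaf has weights ${}\le-1$, so $\cG=\cK/W_{-2}\cK$ is pure of weight $-1$. Following~\cite[Proposition~2.4]{hs}, we consider the composition
\begin{equation}\label{eqn:boundary}
\partial:\IC_Z\longrightarrow i_*i^*\IC_Z=\cK[1]\longrightarrow\cG[1].
\end{equation}

We say that a morphism of complexes is \emph{injective} (or \emph{bijective}) \emph{at} a point $\eta$ if the maps on all cohomology sheaves are so on the geometric stalks at $\eta$.

\begin{prop}\label{prop:enough}
Let $P\in\Pure(Y)$, and let $Z\subset Y$ be an irreducible closed subvariety with generic point $\eta$. There is a morphism in $\Dbm(Y)$ from $P$ to a finite direct sum of objects $\IC_Z\{n\}$ that is injective at $\eta$.
\end{prop}

\begin{proof}
After refining, we may assume that the stratification is affine even. Let $Y_t$ be the stratum containing $\eta$. It suffices to compose the morphisms given by the next two steps.

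{\it Step 1. Each $\IC_s$ has a morphism to a sum of objects $\IC_t\{n\}$ that is injective at $\eta$.} We use induction on $d_s$. The claim is trivial if $s=t$ or if $\eta\notin\overline{Y_s}$. Otherwise $Y_t\subset\overline{Y_s}\smallsetminus Y_s$, and we form~\eqref{eqn:boundary} for the open subset $Y_s\subset\overline{Y_s}$.

The sheaf $\cH^n(\cK)|_{Y_t}=\cH^{n-1}(\IC_s)|_{Y_t}$ is pointwise pure of weight $n-1$, whereas $\cH^n(W_{-2}\cK)|_{Y_t}$ has pointwise weights ${}\le n-2$. The map from the latter to the former is therefore zero. By the long exact sequence, $\partial$ is injective at $\eta$.

Next we identify the target of $\partial$. Repeated use of~\eqref{eqn:support} gives
\[
\cG\cong\bigoplus_{Y_r\subset\overline{Y_s}\smallsetminus Y_s}j_{r!*}\cL_r[d_r],
\qquad\text{where }\cL_r=\cH^{-d_r}(\cG)|_{Y_r}.
\]
Since $W_{-2}\cK$ is perverse and lies in $\dw(Y)$, its cohomology sheaves on $Y_r$ vanish in degrees ${}>-d_r$. Hence $\cL_r$ is a quotient of $\cH^{-d_r}(\cK)|_{Y_r}=\cH^{-d_r-1}(\IC_s)|_{Y_r}$, and so it is a direct sum of copies of $\uQ\la-d_r-1\ra$. Thus $\cG[1]$ is a direct sum of objects $\IC_r\{1\}$ with $d_r<d_s$. The induction hypothesis applies to each of them.

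{\it Step 2. There is a morphism $\IC_t\to\IC_Z\{c\}$ that is bijective at $\eta$, where $c=d_t-\dim Z$.} A regular system of parameters of the local ring of $Y_t$ at $\eta$ defines irreducible closed subvarieties
\[
\overline{Y_t}=Z_0\supset Z_1\supset\cdots\supset Z_c=Z,
\]
each of codimension one in the preceding one. They are regular at $\eta$, hence smooth near $\eta$, as $\Fq$ is perfect. Fix $k<c$. Choose a smooth affine neighborhood $O$ of $\eta$ in $Z_k$ in which $Z_{k+1}\cap O$ is a smooth principal divisor, and form~\eqref{eqn:boundary} for the affine open subset $O\smallsetminus Z_{k+1}$ of $Z_k$.

Then $\cK|_O\cong\IC_{Z_{k+1}}\la-1\ra|_O$ is already pure of weight $-1$, so $\cK|_O=\cG|_O$. By~\eqref{eqn:support}, $\cG$ is the direct sum of $\IC_{Z_{k+1}}\la-1\ra$ and an object that vanishes on $O$. Following $\partial$ by the projection gives a morphism $\IC_{Z_k}\to\IC_{Z_{k+1}}\{1\}$ that is bijective at $\eta$. Now compose over all $k$.
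\end{proof}

\subsection{Cohomology with compact supports}

\begin{proof}[Proof of Theorem~\ref{thm:paved}]
We use induction on the number of cells. Let $U\cong\bA^d$ be the last cell, which is open in $X$, and let $Z$ be its closure. Let $\phi:P\to\cM=\bigoplus_k\IC_Z\{n_k\}$ be as in Proposition~\ref{prop:enough}. Consider the $\Fr$-equivariant commutative diagram
\[
\begin{array}{ccccc}
H^n_c(U,P)&\longrightarrow&H^n_c(X,P)&\longrightarrow&H^n_c(X\smallsetminus U,P)\\[3pt]
{\scriptstyle\phi_U}\big\downarrow&&{\scriptstyle\phi_X}\big\downarrow\\[3pt]
H^n_c(U,\cM)&\overset{\alpha}{\longrightarrow}&H^n_c(Z,\cM)
\end{array}
\]
in which the top row is exact.

The map $\phi_U$ is injective. Indeed, $U$ lies in a stratum and $H^1(U\otimes\Fqb,\Qlb)=0$, so the cohomology sheaves of $P|_U$ are geometrically constant, as are those of $\cM|_U$. Hence $\phi_U$ is, up to a twist, the map induced by $\phi$ on the generic stalks of $\cH^{n-2d}$.

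The map $\alpha$ has an equivariant retraction $\rho$. It is enough to see this for $\cM=\IC_Z$, and then the source of $\alpha$ vanishes unless $n=d$. The restriction of $\IC_Z$ to $Z\smallsetminus U$ lies in perverse degrees ${}\le-1$, and $\dim(Z\smallsetminus U)\le d-1$. So $H^k_c(Z\smallsetminus U,\IC_Z)=0$ for $k\ge d-1$~\cite[4.2.4]{bbd}, and $\alpha$ is bijective for $n=d$.

It follows that $\rho\circ\phi_X$ and the restriction map together give an equivariant injection
\[
H^n_c(X,P)\hookrightarrow H^n_c(U,\cM)\oplus H^n_c(X\smallsetminus U,P).
\]
Frobenius acts by $q^{n/2}$ on the first summand, because $\cM|_U$ is a sum of objects $\uQ\{m\}$. It does so on the second by induction.
\end{proof}

\begin{cor}\label{cor:graph}
Let $f:X\to Y$ be cellular, and let $P\in\Pure(X)$ and $Q\in\Pure(Y)$. Then $\Fr$ acts trivially on $\uHom(f^*Q,P)$ and on $\uHom(f_!P,Q)$.
\end{cor}

\begin{proof}
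By~\eqref{eqn:duality} and the projection formula, these spaces are dual to
\[
H^0_c(X,\D P\otimes f^*Q)\qquad\text{and}\qquad H^0_c(X,P\otimes f^*\D Q).
\]
Apply Theorem~\ref{thm:paved} to the graph of $f$ in $X\times Y$, with coefficients in $\D P\boxtimes Q$ and in $P\boxtimes\D Q$.
\end{proof}

\begin{defn}
An object $\cF\in\dw(X)$ is \emph{docile} if $\Fr$ acts trivially on $\uHom(\cF,P)$ for all $P\in\Pure(X)$.
\end{defn}

Corollary~\ref{cor:graph} for $f=\id$ says that the objects of $\Pure(X)$ are docile. If $\cF$ is docile and $P\in\Pure(X)$, then replacing $P$ by $P\{n\}$ shows that $\Fr$ acts on $\uHom^n(\cF,P)$ by $q^{n/2}$. From~\eqref{eqn:ses} we obtain
\begin{equation}\label{eqn:docile}
\Hom(\cF,P)=\uHom(\cF,P),\qquad\Hom(\cF,P[n])=0\quad\text{for $n\ne0,1$.}
\end{equation}

\section{The mixed category}
\label{sect:mixed}

We can now prove statement~(A). Put $\dm(X)=\Kb\Pure(X)$. By~\eqref{eqn:docile} and Lemma~\ref{lem:lift}\eqref{it:real}, the inclusion of $\Pure(X)$ extends to a quasi-functor on $\Cb\Pure(X)$, and hence to a triangulated functor
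\[
\iota:\dm(X)\to\dw(X).
\]
A triangulated functor $F$ between Weil categories is \emph{genuine} if $F\circ\iota\cong\iota\circ\tilde F$ for some triangulated functor $\tilde F$ between the mixed categories, which is then called the \emph{induced} functor. The same terms apply to contravariant functors and to bifunctors.

\begin{thm}\label{thm:mixed}
Let $X$ be a variety with an affable stratification, and let $\cF,\cG\in\dm(X)$.
\begin{enumerate}
\item\label{it:hom} The functor $\iota$ is faithful, and identifies $\Hom(\cF,\cG)$ with $\uHom(\iota\cF,\iota\cG)^\Fr$. There is a natural isomorphism
\[
\Hom(\iota\cF,\iota\cG)\cong\Hom(\cF,\cG)\oplus\Hom(\cF,\cG[-1])
\]
under which $\iota(f)=(f,0)$ and $(g_0,g')\circ(f_0,f')=(g_0f_0,\ g_0[-1]f'+g'f_0)$.
\item\label{it:image} The essential image of $\iota$ is $\dmisc(X)$.
\item\label{it:tstr} There is a bounded $t$-structure on $\dm(X)$ for which $\iota$ is $t$-exact, and $\iota$ restricts to an equivalence from its heart to $\Pervm(X)$.
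\item\label{it:unique} The functor induced by a genuine functor is unique up to isomorphism.
\item\label{it:degrade} The twist $\la1\ra$ induces an autoequivalence of $\dm(X)$, and the $t$-exact functor $\zeta=\varkappa\circ\iota$ gives an isomorphism
\[
\bigoplus_{n\in\Z}\Hom(\cF,\cG\la n\ra)\simto\Hom(\zeta\cF,\zeta\cG).
\]
\end{enumerate}
\end{thm}

In the language of~\cite{ar}, parts~\eqref{it:hom} and~\eqref{it:image} say that $\dmisc(X)$ is equivalent to the infinitesimal extension of $\dm(X)$. By part~\eqref{it:image}, genuine functors preserve miscible objects.

\begin{proof}
\eqref{it:hom}~Let $\uHom(-,-)_{(1)}$ be the generalized eigenspace of $\Fr$ for the eigenvalue $1$. Then
\begin{equation}\label{eqn:eigen}
\Hom(\cF,\cG)\longrightarrow\uHom(\iota\cF,\iota\cG)_{(1)}
\end{equation}
is a morphism of bifunctors that are cohomological in each variable. Take $\cF=P$ and $\cG=Q[n]$ with $P,Q\in\Pure(X)$. Both sides vanish if $n\ne0$, and the map is bijective for $n=0$ by~\eqref{eqn:docile}. By the five lemma, \eqref{eqn:eigen} is always bijective.

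The image of~\eqref{eqn:eigen} consists of invariants. So the generalized eigenspace equals the space of invariants, and it maps isomorphically to the coinvariants. Thus~\eqref{eqn:ses} becomes
\[
0\to\Hom(\cF,\cG[-1])\to\Hom(\iota\cF,\iota\cG)\xrightarrow{\ \varpi\ }\Hom(\cF,\cG)\to0,
\]
and $\iota$ splits this sequence. The map $\varpi$ is induced by $\varkappa$, so it respects composition and shifts. By the naturality of~\eqref{eqn:ses}, composing with a morphism $g$, on either side, acts on the left-hand term as composing with $\varpi(g)$. This gives the composition rule.

\eqref{it:image}~The stupid filtration shows that $\iota$ sends a complex concentrated in degrees $[-b,-a]$ into $\Pure(X)[a]*\cdots*\Pure(X)[b]$. We show by induction on $b-a$ that every object $\cM$ of this class arises in that way. The case $a=b$ is clear. Otherwise, by induction, there is a distinguished triangle
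\[
P[a]\to\cM\to\iota\cG\xrightarrow{\ \delta\ }P[a+1]
\]
with $P\in\Pure(X)$ and with $\cG$ in degrees $[-b,-a-1]$. For degree reasons, $\Hom(\cG,P[a])=0$ in $\dm(X)$. Hence $\delta=\iota(\delta_0)$ for some $\delta_0$, by~\eqref{it:hom}, and $\cM$ is the image of the cocone of $\delta_0$.

\eqref{it:tstr}~Let $\Sigma$ consist of the objects $S=\IC_s\{-m\}[m]$ of $\dm(X)$, with $\wt S=m$. Note that $\iota S\cong\IC_s\la m\ra$ is a simple perverse sheaf with endomorphism ring $\Qlb$. Since $\iota$ is faithful, the first hypothesis of Lemma~\ref{lem:sort} holds. So does the second, because for degree reasons
\begin{equation}\label{eqn:diagonal}
\Hom(S,S'[k])=0\qquad\text{unless $\wt S'=\wt S-k$.}
\end{equation}
Take the preimages under $\iota$ of the two halves of the perverse $t$-structure. They satisfy the orthogonality axiom because $\iota$ is faithful. The truncation triangles are obtained by grouping the factors in Lemma~\ref{lem:sort}. We thus have a bounded $t$-structure for which $\iota$ is $t$-exact. On its heart we have $\Hom(\cF,\cG[-1])=0$, so $\iota$ is fully faithful there by~\eqref{it:hom}.

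For $\cF$ in the heart, truncating the expression in Lemma~\ref{lem:sort} gives $\cF\in S_1*\cdots*S_r$ with nondecreasing weights. By~\eqref{eqn:diagonal}, the factors of any one weight form a direct sum. Hence $\iota\cF\in\Pervm(X)$. Conversely, the weight filtration shows that an object of $\Pervm(X)$ is miscible. By~\eqref{it:image} it has the form $\iota\cF$, and $\cF$ lies in the heart by definition.

\eqref{it:unique}~Applying $\varpi$ to an isomorphism $\iota\circ\tilde F\cong\iota\circ\tilde F'$ gives an isomorphism $\tilde F\cong\tilde F'$.

\eqref{it:degrade}~Apply Lemma~\ref{lem:lift}\eqref{it:lift} to $\{\mp1\}\circ\iota$, with $\scB=\scE_0=\Pure(X)$. We find that $\la\pm1\ra=\{\mp1\}[\pm1]$ are genuine. The induced functors are inverse to each other by~\eqref{it:unique}. The eigenvalues of $\Fr$ on $\uHom(\iota\cF,\iota\cG)$ are powers of $q^{1/2}$, since this is true on generators. By~\eqref{eqn:eigen}, the generalized eigenspace for $q^{-n/2}$ is $\Hom(\cF,\cG\la n\ra)$.
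\end{proof}

\section{Genuineness of the sheaf operations}
\label{sect:genuine}

This section is devoted to the following theorem, which contains statement~(B).

\begin{thm}\label{thm:genuine}
Let $X$ and $Y$ be varieties with affable stratifications.
\begin{enumerate}
\item\label{it:four} If $f:X\to Y$ is cellular, then each of $f^*$, $f^!$, $f_*$, $f_!$ is genuine as soon as it preserves the Weil categories. In particular, this applies to all the functors in Remark~\ref{rmk:cellular}.
\item\label{it:tensor} The functors $\D$, $\boxtimes$, $\otimes$ and $\cRHom$ are genuine.
\item\label{it:glue} Let $i$ be the inclusion of a closed union of strata in $X$, and let $j$ be the inclusion of its complement. On the mixed categories, $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$ are adjoint triples, the functors $i_*$, $j_!$, $j_*$ are fully faithful, and there are functorial distinguished triangles
\[
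j_!j^*\cF\to\cF\to i_*i^*\cF\to,\qquad i_*i^!\cF\to\cF\to j_*j^*\cF\to.
\]
\end{enumerate}
\end{thm}

\subsection{Docile objects}

Pull-backs and push-forwards do not preserve $\Pure$, but Corollary~\ref{cor:graph} shows that $f^*$ and $f_!$ send it to docile objects. The next proposition explains why this is enough.

\begin{prop}\label{prop:docile}
Every docile object is miscible. If $\cF$ and $\cG$ are docile, then $\Hom(\cG,\cF[n])=0$ for $n<0$.
\end{prop}

\begin{proof}
We resolve $\cF_0=\cF$ by pure objects. The spaces $\Hom(\cF_0,\IC_s\{n\})$ are finite-dimensional, and almost all of them vanish. Choosing bases gives a morphism $\cF_0\to P_0$, with $P_0\in\Pure(X)$, through which every morphism from $\cF_0$ to an object of $\Pure(X)$ factors. Let $\cF_1$ be its cone.

By~\eqref{eqn:docile}, the map $\uHom^n(P_0,P)\to\uHom^n(\cF_0,P)$ is surjective for all $P\in\Pure(X)$ and all $n$. So $\uHom(\cF_1,P)$ embeds in $\uHom(P_0,P)$, and $\cF_1$ is docile. Iterating, we obtain for each $k\ge1$ a distinguished triangle
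\[
\cF_k[-k]\to\cF\to\cM_k\to,\qquad \cM_k\in P_{k-1}[1-k]*\cdots*P_1[-1]*P_0,
\]
with $\cF_k$ docile and all $P_i\in\Pure(X)$. Now $\cF$ is an iterated extension of finitely many shifts of objects of $\Pure(X)$. Hence~\eqref{eqn:docile} gives $\Hom(\cF_k,\cF[k])=0$ for large $k$. For such $k$, the object $\cF$ is a direct summand of $\cM_k$.

The second assertion follows, since $\Hom(\cG,\cM_k[n])=0$ for $n<0$ by~\eqref{eqn:docile}. For the first, write $\cM_k=\iota\cM$ using Theorem~\ref{thm:mixed}\eqref{it:image}, and let $e\in\End(\iota\cM)$ be an idempotent with image $\cF$. The idempotents $e$ and $\iota\varpi(e)$ are congruent modulo the square-zero ideal $\ker\varpi$, so they are conjugate. Idempotents split in any triangulated category with a bounded $t$-structure~\cite{lc}. So $\varpi(e)$ has an image $\cM'$ in $\dm(X)$, and $\cF\cong\iota\cM'$ is miscible.
\end{proof}

\begin{cor}\label{cor:criterion}
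Let $F$ be a quasi-functor between Weil categories, in one or two variables and of either variance. If $F$ takes objects of $\Pure$ to docile objects, then $F$ is genuine.
\end{cor}

\begin{proof}
Let $\dw(Y)$ be the target of $F$. Let $\scE=\Cb\Pure(Y)$, and let $\scE_0$ consist of the objects $E$ for which $\iota E$ is docile. By Proposition~\ref{prop:docile}, the essential image of $\scE_0$ contains all docile objects.

For $E,E'\in\scE_0$ and $n<0$, the same proposition gives $\Hom(\iota E,\iota E'[n])=0$, and so $\Hom(E,E'[n])=0$ by faithfulness. Taking $n=-1$, we see from Theorem~\ref{thm:mixed}\eqref{it:hom} that $\Hom(E,E')\cong\Hom(\iota E,\iota E')$. Now apply Lemma~\ref{lem:lift}\eqref{it:lift} to the composition of $F$ with $\iota$ in each variable.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:genuine}]
The functors $\D$ and $\boxtimes$ preserve $\Pure$. By Corollary~\ref{cor:graph}, the functors $f^*$ and $f_!$ take $\Pure$ to docile objects whenever they preserve the Weil categories. These four functors are therefore genuine by Corollary~\ref{cor:criterion}. Compositions of genuine functors are genuine, and the diagonal $\Delta:X\to X\times X$ is weakly stratified. So parts~\eqref{it:four} and~\eqref{it:tensor} follow from the formulas
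\begin{gather*}
f^!\cong\D f^*\D,\qquad f_*\cong\D f_!\D,\\
\cF\otimes\cG\cong\Delta^*(\cF\boxtimes\cG),\qquad\cRHom(\cF,\cG)\cong\D(\cF\otimes\D\cG).
\end{gather*}

We turn to part~\eqref{it:glue}. Over $\Fqb$, adjunction and full faithfulness are expressed by $\Fr$-equivariant isomorphisms of spaces $\uHom$. Taking invariants and using Theorem~\ref{thm:mixed}\eqref{it:hom}, we obtain the same properties for the mixed categories. Since $\iota$ kills no nonzero object, we also have $j^*i_*=0$ and $i^*j_!=0$ there, and an object killed by both $i^*$ and $j^*$ is zero.

Let $C$ be the cone of $j_!j^*\cF\to\cF$. Then $j^*C=0$ and $i^*\cF\cong i^*C$. The cone of $C\to i_*i^*C$ is killed by $i^*$ and by $j^*$, so $C\cong i_*i^*\cF$. This gives the first triangle. It is functorial by~\cite[1.1.9--1.1.10]{bbd}, because $\Hom(j_!(-),i_*(-))=0$. The second triangle is obtained by the dual argument.
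\end{proof}

\begin{rmk}\label{rmk:sterile}
In~\cite{ar}, the results on proper push-forwards and tensor products are deduced from a stalkwise criterion, Proposition~9.15. It asserts that $\cF$ is semisimple whenever all $j_s^*\cF$ and $j_s^!\cF$ are pure and semisimple of one and the same weight. As stated in the arXiv version, this criterion fails.

Indeed, let $X=\bP^1=\bA^1\sqcup\{\infty\}$. By~\eqref{eqn:ses}, the space
\[
\Hom(\uQ,\uQ\{2\}[1])\cong H^2(\bP^1\otimes\Fqb,\Qlb(1))_\Fr
\]
contains a nonzero element $\delta$. It defines a nonsplit triangle $\uQ\{2\}\to\cF\to\uQ\to$. This is a perverse truncation triangle of $\cF$, so $\cF$ is not semisimple. On the other hand, $j_s^*\delta$ and $j_s^!\delta$ vanish, because the strata have no geometric cohomology in degrees $2$ and $3$. So all $j_s^*\cF$ and $j_s^!\cF$ are semisimple of weight $0$.

Thus a Jordan block can be invisible on every stratum, which is why Theorem~\ref{thm:paved} has to be a global statement. The results on push-forwards and tensor products are unaffected, since they are contained in Theorem~\ref{thm:genuine}.
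\end{rmk}

\end{document}
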